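\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{es}[defi]{Example}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Psh}{\mathcal P}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\PiCat}{\Pi\mathsf{Cat}}
\newcommand{\OmCat}{\Omega\mathsf{Cat}}
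\newcommand{\MuCat}{\mu\mathsf{Cat}}
\newcommand{\ElTop}{\mathsf{ElTop}}
\newcommand{\MuTop}{\mu\mathsf{Top}}
\newcommand{\PrTop}{\mathsf{PredTop}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\co}{\colon}
\newcommand{\mono}{\rightarrowtail}

\title[Free elementary $\infty$-toposes]{Least universes, accessibility, \\ and free elementary $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that elementary $\infty$-toposes and logical functors form a compactly generated $\infty$-category, monadic over $\infty$-categories. In particular the free elementary $\infty$-topos exists, although no universes are chosen in the definition. The proof replaces the axiom that there are enough universes by an equivalent axiom whose witnesses are unique up to contractible choice, and then treats it as Gambino and Tendas treat isoregular theories. Assuming enough inaccessible cardinals, we prove an analogue of Freyd's theorem for the free elementary $\infty$-topos, and we show that free objects fail to exist when subobject classifiers are omitted from the definition.
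\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Elementary toposes behave like algebraic structures. They are monadic over categories~\cite{Bur81,DK83}, they can be presented by generators and relations, and there is an initial one. This \emph{free topos} is the categorical form of intuitionistic higher-order logic. Freyd's theorem that its terminal object is connected and projective expresses the disjunction and existence properties of that logic~\cite{LS86}.

Elementary $\infty$-toposes were proposed by Shulman~\cite{Shu17} and Rasekh~\cite{Ras22} to play the same role for homotopy type theory. In Shulman's formulation, which we follow, an elementary $\infty$-topos is a locally cartesian closed $\infty$-category with finite colimits and a subobject classifier, in which every morphism is classified by some univalent universe closed under the basic operations. Apol and Petrowitsch~\cite{AP25} have studied a weaker notion, with neither colimits nor a subobject classifier. To our knowledge, it has remained open whether free elementary $\infty$-toposes exist, in either sense.

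The closest results are of two kinds. Rasekh~\cite{Ras22} introduced logical functors in this setting and showed that the resulting $\infty$-category is closed under limits and filtered colimits. On the other hand, initial models are available when the universes are \emph{chosen} and preserved by morphisms, as in the $\infty$-type theories of Nguyen and Uemura~\cite{NU22}. Two forms of the internal language conjecture of Kapulkin and Lumsdaine~\cite{KL18} have also been proved very recently: by Maruyama~\cite{Mar26} for type theory with enough universes, and in~\cite{IL26} for elementary $\infty$-toposes equipped with a hierarchy of universes. As pointed out in~\cite[Remark~3.6]{IL26}, the hierarchy is extra structure, and keeping it changes the $\infty$-category under study.

The difficulty is already visible for spaces, where each inaccessible cardinal provides a universe. If we try to build an initial object by freely adjoining universes, each choice of cardinals gives a different functor to spaces. The reason is that the universe axiom asserts existence without any uniqueness, and axioms of this kind do not usually admit free models.

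\subsection{Main results}
We settle the problem using the main idea of Gambino and Tendas~\cite{GT26}, whose work builds on that of Bourke~\cite{Bou21}. Their \emph{isoregular theories} allow an existential quantifier when its witnesses are unique up to unique isomorphism. Models of such theories have limits and free objects, without any witness being chosen. The universe axiom is not of this form, but we show that it is equivalent to an axiom that is. Every morphism in an elementary $\infty$-topos lies in a \emph{least} universe, which is unique up to contractible choice and is preserved by every logical functor (Proposition~\ref{prop:least}).

It follows that elementary $\infty$-toposes and logical functors form a compactly generated $\infty$-category, and that there is a free elementary $\infty$-topos on every small $\infty$-category (Theorem~\ref{thm:main}). The forgetful functor to $\infty$-categories is moreover monadic (Theorem~\ref{thm:monadic}), which extends the theorem of Burroni and of Dubuc and Kelly. These results need no large cardinals. Our proof recovers closure under limits and filtered colimits along the way, without using~\cite{Ras22}.

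The remaining results assume that there are arbitrarily large inaccessible cardinals. We show that the global sections functor of the initial elementary $\infty$-topos preserves finite colimits, and that the terminal object is projective (Theorem~\ref{thm:freyd}). We then answer the question negatively for the weaker notions. If the subobject classifier is omitted, there is no initial object (Theorem~\ref{thm:noinitial}), so no essentially algebraic type theory presents the resulting $\infty$-category (Corollary~\ref{cor:notheory}). For locally cartesian closed $\infty$-categories with enough univalent morphisms, there is no free object on one generator (Theorem~\ref{thm:nofree}).

\subsection{Technical aspects}
Intersecting Grothendieck universes is a classical device, and operators forming the next universe above a family are familiar in type theory~\cite{Pal98}. What we need is that the intersection is formed by a finite construction, so that logical functors preserve it. We therefore write the closure conditions as finitely many inductive rules on the base of a given universe, and use the Knaster--Tarski argument internally. Univalence makes the result independent of the given universe. The subobject classifier is used only to solve the inductive definition, so Theorem~\ref{thm:main} also has a predicative version in which such solutions are assumed.

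The negative results follow Padoa's method for proving undefinability: we construct two structure-preserving functors that disagree on every candidate universe. For Theorem~\ref{thm:noinitial} these are two embeddings of spaces in a product of $\infty$-toposes. They agree below the first inaccessible cardinal and nowhere above it. Inaccessibility is what makes them preserve dependent products.

\subsection{Outline of the paper}
Section~\ref{sec:axioms} adapts isoregular axioms to $\infty$-categories. Section~\ref{sec:universes} constructs least universes, and Section~\ref{sec:access} proves accessibility and monadicity. Section~\ref{sec:free} studies the initial object. Section~\ref{sec:negative} contains the negative results, and Section~\ref{sec:future} some remaining questions.

\section{Isoregular axioms}\label{sec:axioms}

\subsection{Preliminaries}
We use the language of~\cite{HTT,HA}. We write $\Sp$ for the $\infty$-category of spaces, $\Cat$ for that of essentially small $\infty$-categories, $\E^\simeq$ for the core of $\E$, and $y\co\E\to\Psh(\E)$ for the Yoneda embedding. For a simplicial set $K$ we put $\Map(K,\E)=\Fun(K,\E)^\simeq$. A \emph{subspace} is a union of components.

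\begin{defi}
A \emph{$\Pi$-category} is an essentially small $\infty$-category with finite limits, finite colimits and dependent products. A \emph{$\Pi$-functor} is a functor preserving these. They form a subcategory $\PiCat$ of $\Cat$.
\end{defi}

The next proposition is of a standard kind. We include a proof for completeness.

\begin{prop}\label{prop:picat}
The $\infty$-category $\PiCat$ is presentable. The inclusion $U\co\PiCat\to\Cat$ preserves limits, and creates filtered colimits and colimits of $U$-split simplicial objects.
\end{prop}

\begin{proof}
Let $P(\E)$ and $Q(\E)$ be the two pullbacks of the form $\Map([1],\E)\times_\E\Fun([1],\E)$ whose objects are, respectively, the pairs $(a\co A\to B,\,Y\to B)$ and $(a\co A\to B,\,Z\to A)$. Composition defines a functor $\Sigma\co Q(\E)\to P(\E)$ over the space $\Map([1],\E)$, with fibre $\E_{/A}\to\E_{/B}$ over $a$. A functor over a space has an adjoint exactly when its fibres do. Hence $\E$ is a $\Pi$-category if and only if:
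\begin{itemize}
\item $\E\to\Fun(\emptyset,\E)$ has a left and a right adjoint;
\item $\E\to\Fun(\Lambda^2_0,\E)$ has a left adjoint;
\item $\Sigma$ has a right adjoint, which has a further right adjoint.
\end{itemize}
The $\Pi$-functors are those satisfying the five corresponding Beck--Chevalley conditions.

Consider the subcategories of $\Fun([1],\Cat)$ consisting of functors with a left (respectively, right) adjoint and Beck--Chevalley squares. By~\cite[Corollary~4.7.4.18]{HA}, they are presentable, their inclusions are right adjoints, and passage to the adjoint is an equivalence between them. The functors $P$, $Q$ and $\Fun(K,-)$, for $K$ finite, preserve limits and filtered colimits. Imposing the five conditions in turn therefore exhibits $\PiCat$ as an iterated pullback of presentable $\infty$-categories along right adjoints. So it is presentable and $U$ preserves limits~\cite[Theorem~5.5.3.18]{HTT}.

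Now let $(\E_i)$ be a filtered or $U$-split simplicial diagram in $\PiCat$, with colimit $\E$ in $\Cat$. This colimit is preserved by $P$, $Q$ and $\Fun(K,-)$. Suppose that a morphism of diagrams has componentwise adjoints satisfying the Beck--Chevalley conditions. Then the adjoints, units and counits assemble into morphisms of diagrams, by~\cite[Proposition~7.3.2.6]{HA} or its dual, applied to the unstraightenings. Colimits in $\Cat$ commute with $(-)\times[n]$, so these data and the triangle identities pass to the colimit. Applying this five times shows that $\E$ is a $\Pi$-category and that the functors $\E_i\to\E$ are $\Pi$-functors. Every finite diagram in $\E$ lifts to some $\E_i$, so a functor out of $\E$ is a $\Pi$-functor as soon as its restrictions are. Thus $\E$ is the colimit in $\PiCat$.
\end{proof}

\subsection{Doctrines and their axioms}
We need only a semantic form of the theories of~\cite{GT26}.

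\begin{defi}
A \emph{doctrine} is a presentable $\infty$-category $\K$ with a functor $U\co\K\to\Cat$ preserving limits and filtered colimits. A \emph{context} is a finite simplicial set $K$. A \emph{formula} $\varphi$ in context $K$ is a subfunctor $\br\varphi$ of $\Map(K,U-)\co\K\to\Sp$ that preserves limits and filtered colimits.
\end{defi}

Explicitly, a formula is an equivalence-invariant property of $K$-diagrams such that:
\begin{enumerate}[(a)]
\item it is preserved by the morphisms of $\K$;
\item a diagram in a limit has the property if all its projections do;
\item a diagram at some stage of a filtered system that has the property in the colimit has it at a later stage.
\end{enumerate}
Formulas are closed under finite conjunction and under substitution along maps of contexts.

\begin{lemma}\label{lem:formula}
Let $\varphi$ be a formula. Suppose that each diagram $x$ satisfying $\varphi$ in an object $\E\in\K$ determines a morphism $m(x)$ of $U\E$ up to equivalence, and that $F(m(x))\simeq m(Fx)$ for every morphism $F$ of $\K$. Then `$\varphi(x)$ holds and $m(x)$ is invertible' is a formula.
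\end{lemma}

\begin{proof}
Both $\varphi$ and invertibility satisfy (a)--(c). In each case, apply the condition first to $\varphi$, so that $m(x)$ is defined, and then to $m(x)$.
\end{proof}

For example, in $\PiCat$ there are formulas saying that a morphism is a monomorphism, and that one subobject is contained in another.

\begin{defi}
An \emph{isoregular axiom} consists of a map of contexts $K\to L$, a formula $\varphi$ in context $K$ and a formula $\psi$ in context $L$ such that, for every $\E\in\K$, restriction gives a map
\begin{equation}\label{eq:axiom}
\br\psi(\E)\longrightarrow\br\varphi(\E)
\end{equation}
whose fibres are empty or contractible. We say that $\E$ \emph{satisfies} the axiom if all these fibres are non-empty.
\end{defi}

Taking $K=L$, every implication between formulas is an isoregular axiom. The next proposition corresponds to the two steps by which theories are built in~\cite{GT26}: adding relation symbols, and imposing axioms.

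\begin{prop}\label{prop:doctrine}
Let $\K$ be a doctrine.
\begin{enumerate}
\item Let $(K_i)_{i\in I}$ be a small family of contexts. The objects $\E\in\K$ equipped with subspaces $W_i\subseteq\Map(K_i,U\E)$, and the morphisms preserving these subspaces, form a doctrine in which membership in $W_i$ is a formula.
\item The objects satisfying a given set of isoregular axioms span a reflective subcategory of $\K$, which is a doctrine.
\end{enumerate}
In both cases the functor to $\K$ preserves limits and filtered colimits, so formulas remain formulas.
\end{prop}

\begin{proof}
For (i), let $\mathcal M\subseteq\Fun([1],\Sp)$ be spanned by the monomorphisms. It is presentable, and closed under limits and filtered colimits. The $\infty$-category in question is the pullback $\K\times_{\Sp^I}\mathcal M^I$ along the codomain functor. It is presentable by~\cite[Theorem~5.5.3.18]{HTT}, and its limits and filtered colimits are computed componentwise.

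For (ii), the functors $\br\varphi$ and $\br\psi$ are corepresentable by~\cite[Proposition~5.5.2.7]{HTT}. So~\eqref{eq:axiom} is induced by a morphism $u$ of $\K$. By the hypothesis on fibres, $\E$ satisfies the axiom if and only if~\eqref{eq:axiom} is an equivalence, that is, if and only if $\E$ is $u$-local. The local objects for a set of morphisms form a presentable reflective subcategory~\cite[Proposition~5.5.4.15]{HTT}. It is closed under limits and filtered colimits because both sides of~\eqref{eq:axiom} preserve them.
\end{proof}

\section{Universes}\label{sec:universes}

\subsection{Elementary $\infty$-toposes}
Let $\E$ be a locally cartesian closed $\infty$-category, always assumed to have finite limits. Write $\Ob$ for the presheaf $X\mapsto(\E_{/X})^\simeq$. For $a,b\in\Ob(X)$, the equivalences between pullbacks of $a$ and $b$ are represented by an object $\Eq(a,b)$ over $X$; see~\cite{GK17,AP25}. It is the object of maps $a\to b$ equipped with a left and a right inverse, and so it is built from finite limits and exponentials in $\E_{/X}$.

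A morphism $p\co V'\to V$ is \emph{univalent} if the corresponding map $yV\to\Ob$ is a monomorphism. Equivalently, the canonical map $V\to\Eq(\pr_1^*p,\pr_2^*p)$ over $V\times V$ is invertible. We call $V$ the \emph{base} of $p$, and we call a morphism \emph{$p$-small} if it is a pullback of $p$.

Let $p$ be univalent. For $a\co A\to X$, the pullback $yX\times_\Ob yV$ is represented by the object $\Eq(\pr_1^*a,\pr_2^*p)$ formed over $X\times V$. This gives a subobject
\[
[a\in p]\mono X
\]
through which $x\co T\to X$ factors exactly when $x^*a$ is $p$-small. For a subobject $R\mono V$, the restriction $p|_R$ is univalent. A $p$-small morphism is $p|_R$-small exactly when its classifying map factors through $R$. Functors preserving finite limits and dependent products preserve univalence and the subobjects $[a\in p]$.

\begin{lemma}\label{lem:unique}
The space of univalent morphisms with a prescribed class of small morphisms is empty or contractible.
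\end{lemma}

\begin{proof}
By the Yoneda lemma, $\Map([1],\E)$ is the core of the full subcategory of $\Psh(\E)_{/\Ob}$ spanned by the objects with representable domain. Univalent morphisms correspond to the subterminal objects among these. Subterminal objects form a poset, and a subobject of $\Ob$ is determined by the elements it contains.
\end{proof}

A \emph{subobject classifier} is a univalent morphism whose small morphisms are exactly the monomorphisms. We write $\Omega$ for its base.

\begin{defi}\label{def:topos}
A \emph{universe} in a $\Pi$-category $\E$ is a univalent morphism $p$ such that:
\begin{enumerate}
\item for every $X$, the $p$-small objects of $\E_{/X}$ are closed under finite limits and finite colimits;
\item if $a\co A\to X$ and $b\co B\to A$ are $p$-small, then so are $ab$ and $\Pi_ab$.
\end{enumerate}
We say that $\E$ has \emph{enough universes} if every morphism is small for some universe. An \emph{elementary $\infty$-topos} is a $\Pi$-category with a subobject classifier and enough universes. A \emph{logical functor} is a $\Pi$-functor preserving the subobject classifier.
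\end{defi}

We write $\OmCat$ for the $\infty$-category of $\Pi$-categories with a subobject classifier and logical functors, and $\ElTop$ for its full subcategory of elementary $\infty$-toposes. By Lemma~\ref{lem:generic} below, logical functors automatically send universes to universes.

\begin{es}\label{ex:spaces}
Let $\lambda$ be a limit of inaccessible cardinals. Let $\Sp_{<\lambda}$ consist of the spaces that are $\nu$-small for some $\nu<\lambda$. For each inaccessible $\nu<\lambda$, the maps with $\nu$-small fibres are the small morphisms of a universe. Hence $\Sp_{<\lambda}$ is an elementary $\infty$-topos.

Let $\kappa$ be the least inaccessible cardinal. We claim that the base $V$ of \emph{any} universe $p$ in $\Sp_{<\lambda}$ has at least $\kappa$ components. A map $a$ is $p$-small if and only if its fibres are, since the subspace $[a\in p]$ is determined by its points. By (i), the finite sets, the circle and its loop space $\mathbb Z$ are $p$-small. By (ii), the $p$-small sets are closed under sums and products indexed by $p$-small sets, and in particular under subsets. So the least cardinal $\theta$ that is not $p$-small is uncountable, regular and a strong limit. Thus $\theta\geq\kappa$, and the cardinals below $\kappa$ are classified by distinct components of $V$.
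\end{es}

\subsection{Inductive definitions}
We write $\forall_\pi$ for the restriction of $\Pi_\pi$ to subobjects.

\begin{defi}
A \emph{system of rules} on an object $V$ of a $\Pi$-category is a finite family of morphisms $t_k\co C_k\to V$, each equipped with finitely many spans
\[
C_k\xleftarrow{\ \pi\ }P\xrightarrow{\ s\ }V,
\]
called its \emph{premisses}. For $R\mono V$, let $H_k(R)\mono C_k$ be the intersection of the subobjects $\forall_\pi s^*R$, taken over the premisses of $t_k$. We say that $R$ is \emph{closed} if $H_k(R)\leq t_k^*R$ for all $k$.

A $\Pi$-category is \emph{inductive} if every system of rules has a least closed subobject. Inductive $\Pi$-categories, and $\Pi$-functors preserving least closed subobjects, form an $\infty$-category $\MuCat$. We write $\MuTop$ for the full subcategory of those with enough universes.
\end{defi}

\begin{lemma}\label{lem:tarski}
Every $\Pi$-category with a subobject classifier is inductive, and logical functors preserve least closed subobjects.
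\end{lemma}

\begin{proof}
For $R\mono T\times V$, define $H_k(R)\mono T\times C_k$ using the products of the premisses with $T$. This operation is monotone and commutes with base change in $T$. Let $\varepsilon\mono\Omega^V\times V$ be the membership relation, and put
\[
N=\bigwedge_k\ \forall_{\pr_1}\bigl(H_k(\varepsilon)\Rightarrow(1\times t_k)^*\varepsilon\bigr)\mono\Omega^V.
\]
The name $T\to\Omega^V$ of a subobject $R\mono T\times V$ factors through $N$ if and only if $H_k(R)\leq(1\times t_k)^*R$ for all $k$. Let $\varepsilon_N\mono N\times V$ be the restriction of $\varepsilon$, and let $M=\forall_{\pr_2}\varepsilon_N\mono V$. By adjointness, $N\times M\leq\varepsilon_N$.

If $R\mono V$ is closed, pulling this inequality back along its name $1\to N$ gives $M\leq R$. Moreover,
\[
N\times H_k(M)=H_k(N\times M)\leq H_k(\varepsilon_N)\leq(1\times t_k)^*\varepsilon_N .
\]
Adjointness and the Beck--Chevalley condition now give $H_k(M)\leq t_k^*M$. So $M$ is the least closed subobject. It was built from finite limits, dependent products and the subobject classifier, all of which logical functors preserve.
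\end{proof}

\subsection{Least universes}
Let $p$ be a univalent morphism with base $V$ in a $\Pi$-category $\E$. Definition~\ref{def:topos} asks for closure under six operations: terminal objects, initial objects, pullbacks, pushouts, composites and dependent products. For the $k$-th operation we define an object $C_k$ carrying its generic input, the corresponding output $g_k\in\Ob(C_k)$, and some premisses.

\begin{itemize}
\item Let $C_1=C_2=1$, with $g_1$ terminal and $g_2$ initial. There are no premisses.
\item Let $p_1,p_2,p_3$ be the three pullbacks of $p$ to $V^3$. In $\E_{/V^3}$, form
\[
C_3=p_3^{\,p_1}\times p_3^{\,p_2},\qquad C_4=p_1^{\,p_3}\times p_2^{\,p_3}.
\]
Let $g_3$ be the pullback of the generic cospan over $C_3$, and $g_4$ the pushout of the generic span over $C_4$. In each case the premisses are the three spans $C_k=C_k\to V$.
\item Let $C_5=C_6$ be the exponential $(\pr_1\co V\times V\to V)^{p}$ in $\E_{/V}$. Let $c\co P\to C_5$ be the pullback of $p$, let $e\co P\to V$ be evaluation, and let $d=e^*p$. Put $g_5=cd$ and $g_6=\Pi_cd$. In both cases the premisses are $C_5=C_5\to V$ and $C_5\xleftarrow{c}P\xrightarrow{e}V$.
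\end{itemize}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item The morphism $p$ is a universe if and only if $[g_k\in p]\mono C_k$ is invertible for $1\leq k\leq6$.
\item Suppose that $p$ is a universe, and let $t_k\co C_k\to V$ classify $g_k$. Then $p|_R$ is a universe if and only if $R\mono V$ is closed for the rules $t_1,\dots,t_6$.
\item Every $\Pi$-functor preserves universes and their systems of rules.
\end{enumerate}
\end{lemma}

\begin{proof}
By the universal property of exponentials, the inputs over $X$ for the $k$-th operation that consist of $p$-small families are exactly the pullbacks of the generic input along maps $x\co X\to C_k$. All six operations commute with base change; for colimits this holds because base change has a right adjoint. So the output is $x^*g_k$, which proves (i).

The input given by $x$ consists of $p|_R$-small families exactly when $x$ factors through $H_k(R)$. Its output is $p|_R$-small exactly when $t_kx$ factors through $R$. This proves (ii). Part (iii) follows from (i), since $\Pi$-functors preserve all the constructions involved.
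\end{proof}

\begin{defi}
A universe $p$ is a \emph{least universe} for a morphism $a$ if $a$ is $p$-small, and $p$ is $q$-small for every universe $q$ such that $a$ is $q$-small.
\end{defi}

\begin{prop}\label{prop:least}
Let $p$ be a universe with base $V$ in an inductive $\Pi$-category, and let $a$ be $p$-small. There is a subobject $M(a,p)\mono V$ such that:
\begin{enumerate}
\item the restriction of $p$ to $M(a,p)$ is a least universe for $a$;
\item $p$ is a least universe for $a$ if and only if $M(a,p)\mono V$ is invertible;
\item $M(a,p)$ is preserved by the morphisms of $\MuCat$, and hence by logical functors.
\end{enumerate}
\end{prop}

\begin{proof}
Add to the six rules of Lemma~\ref{lem:generic} the classifying map of $a$, with no premisses. A subobject $R$ is closed for the resulting system if and only if $p|_R$ is a universe for which $a$ is small. Let $M=M(a,p)$ be the least closed subobject. Part (iii) follows from Lemmas~\ref{lem:generic} and~\ref{lem:tarski}.

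For (i), let $q$ be any universe for which $a$ is small, and put $R=[p\in q]\mono V$. A morphism is $p|_R$-small if and only if it is both $p$-small and $q$-small. Hence $p|_R$ is a universe for which $a$ is small. Therefore $M\leq R$, which says that $p|_M$ is $q$-small.

For (ii), one direction follows from (i). Conversely, if $p$ is least then it is $p|_M$-small, so the identity of $V$ factors through $M$.
\end{proof}

Part (ii) is the essential point. Being least is defined by quantifying over all universes, but it amounts to the invertibility of a single morphism.

\section{Accessibility of elementary $\infty$-toposes}\label{sec:access}

\subsection{Free constructions}

\begin{lemma}\label{lem:omcat}
Both $\OmCat$ and $\MuCat$ are doctrines.
\end{lemma}

\begin{proof}
We start from the doctrine $\PiCat$ and apply Proposition~\ref{prop:doctrine} repeatedly. All the conditions below are formulas by Lemma~\ref{lem:formula}.

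For $\OmCat$, add a relation $W$ in context $[1]$ and impose two implications:
\begin{itemize}
\item if $t\in W$, then $t$ is a univalent monomorphism;
\item if $t\in W$ and $a\co A\to X$ is a monomorphism, then $[a\in t]\mono X$ is invertible.
\end{itemize}
In the resulting doctrine, $W$ consists of subobject classifiers. So it is empty or contractible by Lemma~\ref{lem:unique}, and the axiom that $W$ is non-empty is isoregular. In a model of this axiom, $W$ is the space of all subobject classifiers. A $\Pi$-functor preserves $W$ exactly when it is logical, so we have obtained $\OmCat$.

For $\MuCat$, the possible shapes of a system of rules form a countable set of finite graphs. For each shape, add a relation $W$ on pairs $(x,m)$, where $x$ is a system of that shape on an object $V$ and $m$ is a morphism into $V$. Require that, if $(x,m)\in W$, then $m$ is a closed subobject and is contained in every closed subobject. The axiom that for every $x$ there is an $m$ with $(x,m)\in W$ is then isoregular. Its models form $\MuCat$.
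\end{proof}

\begin{theo}\label{thm:main}
The $\infty$-category $\ElTop$ is compactly generated, and hence complete and cocomplete. The forgetful functor $U\co\ElTop\to\Cat$ preserves limits and filtered colimits and has a left adjoint. In particular, there is an initial elementary $\infty$-topos. The same statements hold for $\MuTop$.
\end{theo}

\begin{proof}
We work in the doctrine $\OmCat$; the argument for $\MuCat$ is identical. In the context $[1]\sqcup[1]$, consider the property `$p$ is a least universe for $a$'. By Proposition~\ref{prop:least}(ii), it holds if and only if the following conditions hold in turn:
\begin{itemize}
\item $p$ is univalent;
\item $p$ is a universe;
\item $a$ is $p$-small;
\item $M(a,p)\mono V$ is invertible.
\end{itemize}
Given the earlier ones, each condition asserts the invertibility of finitely many morphisms preserved by logical functors. This is Lemma~\ref{lem:generic} for the second and Proposition~\ref{prop:least}(iii) for the fourth. So the property is a formula, by Lemma~\ref{lem:formula}.

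Two least universes for $a$ have the same small morphisms. By Lemma~\ref{lem:unique}, the axiom
\[
\text{for every $a$, there exists a least universe $p$ for $a$}
\]
is therefore isoregular. By Proposition~\ref{prop:least}(i), it holds exactly when there are enough universes. Proposition~\ref{prop:doctrine} now shows that $\ElTop$ is a doctrine. The adjoint functor theorem~\cite[Corollary~5.5.2.9]{HTT} gives a left adjoint $F$ to $U$.

Finally, $F[1]$ corepresents $\Map([1],U-)$, which is conservative and preserves filtered colimits. Thus $F[1]$ is a compact generator.
\end{proof}

\begin{cor}
The forgetful functors from $\ElTop$ to $\OmCat$, $\MuTop$ and $\PiCat$ have left adjoints.
\end{cor}

\begin{proof}
These are functors between presentable $\infty$-categories. They preserve limits and filtered colimits, which are computed in $\Cat$ on both sides.
\end{proof}

\begin{rmk}
Closure conditions on universes vary in the literature. The arguments of this section apply unchanged if only some of the six operations are required. One may also impose further isoregular axioms. For example, requiring $1+1\to\Omega$ to be invertible gives free Boolean elementary $\infty$-toposes.
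\end{rmk}

\subsection{Monadicity}

\begin{lemma}\label{lem:quotient}
Let $q\co\E\to\E'$ be a $\Pi$-functor such that every morphism of $\E'$ is equivalent to one in the image of $q$. If $\E$ is an elementary $\infty$-topos, then so is $\E'$, and $q$ is logical.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}(iii), $\E'$ has enough universes. Let $t$ be the subobject classifier of $\E$. Then $qt$ is a univalent monomorphism, and we must show that every monomorphism of $\E'$ is $qt$-small. Write such a monomorphism as $qa$, with $a\co A\to X$.

Let $D\to X$ be the dependent product of the diagonal $A\to A\times_XA$ along $A\times_XA\to X$. Let $a'$ be the pullback of $a$ to $D$. The counit provides a section of the diagonal of $a'$. A diagonal always has a retraction, so this one is invertible. Thus $a'$ is a monomorphism, and hence $t$-small. Since $qa$ is a monomorphism, $qD\to qX$ is the dependent product of an equivalence, and so is invertible. Therefore $qa\simeq qa'$ is $qt$-small.
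\end{proof}

\begin{theo}\label{thm:monadic}
The functor $U\co\ElTop\to\Cat$ is monadic, and its monad preserves filtered colimits.
\end{theo}

\begin{proof}
The functor $U$ is conservative and, by Theorem~\ref{thm:main}, is a right adjoint preserving filtered colimits. By~\cite[Theorem~4.7.3.5]{HA}, it remains to show that every $U$-split simplicial object $\E_\bullet$ has a colimit preserved by $U$.

By Proposition~\ref{prop:picat}, its colimit $\E$ in $\Cat$ is also its colimit in $\PiCat$. The functor $q\co\E_0\to\E$ has a section in $\Cat$. By Lemma~\ref{lem:quotient}, $\E$ is an elementary $\infty$-topos and $q$ is logical. A $\Pi$-functor $h$ out of $\E$ is then logical if and only if $hq$ is. So $\E$ is the colimit in $\ElTop$.
\end{proof}

\section{The free elementary $\infty$-topos}\label{sec:free}

\subsection{Preliminaries}\label{sec:inaccessible}
\emph{From now on we assume that there are arbitrarily large inaccessible cardinals.} Under this assumption every Grothendieck $\infty$-topos $\X$ satisfies the conditions of Definition~\ref{def:topos}, apart from smallness~\cite{LM21}. Every set of objects of $\X$ then lies in a full subcategory that is an elementary $\infty$-topos and whose inclusion is logical. Indeed, it suffices to add $\Omega$ and to close, in countably many steps, under finite limits, finite colimits, dependent products and a choice of universe for each morphism.

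\subsection{Global sections}
Let $\F$ be the initial elementary $\infty$-topos, and let $\Gamma=\Map_\F(1,-)$. Choose a limit $\lambda$ of inaccessible cardinals and an inaccessible $\nu_0<\lambda$ such that all values of $\Gamma$ are $\nu_0$-small. The \emph{Freyd cover} of $\F$ is the comma $\infty$-category $\G=\Sp_{<\lambda}\downarrow\Gamma$. We write its objects as pairs $(S,X)$, leaving the map $S\to\Gamma X$ implicit. The argument below is Freyd's~\cite{LS86}, and the construction of universes follows Shulman's gluing construction~\cite{Shu15}.

\begin{lemma}\label{lem:cover}
The $\infty$-category $\G$ is an elementary $\infty$-topos, and the projection $\G\to\F$ is logical.
\end{lemma}

\begin{proof}
Finite limits and finite colimits in $\G$ are computed componentwise. An object over $(S,X)$ amounts to a morphism $Y\to X$ together with a \emph{gap map} $S_1\to S\times_{\Gamma X}\Gamma Y$.

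Consider morphisms $(S_2,Z)\to(S_1,Y)\to(S,X)$, and let $\Pi\to X$ be the dependent product of $Z$ along $Y\to X$. A point of $S\times_{\Gamma X}\Gamma\Pi$ is a pair $(s,\sigma)$, where $\sigma$ is a section of $Z$ over the fibre $Y_s$. It determines a map $(S_1)_s\to S_1\times_{\Gamma Y}\Gamma Z$. Equip $\Pi$ with the gap map whose fibre at $(s,\sigma)$ is the space of lifts of this map to $S_2$. A morphism from $(S',X')$ to the resulting object, over $(S,X)$, consists of a map $X'\times_XY\to Z$ over $Y$ and a compatible map $S'\times_SS_1\to S_2$ over $S_1$. So this object is the dependent product.

Next let $p$ and $q$ be univalent morphisms in $\F$ and $\Sp_{<\lambda}$, with bases $V$ and $B$. Let $S_V\to\Gamma V$ have fibre $\Map(\Gamma(p_v),B)$ at $v$, where $p_v$ is the fibre of $p$. A morphism $(S,X)\to(S_V,V)$ amounts to a $p$-small morphism $Y\to X$ together with a $q$-small gap map. So such morphisms of $\G$ are the small morphisms of a univalent morphism lying over $p$. When $p$ and $q$ are subobject classifiers, this gives a subobject classifier of $\G$.

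Finally, let $p$ be a universe, and let $q$ classify the $\nu$-small spaces, for an inaccessible $\nu$ with $\nu_0\leq\nu<\lambda$. A gap map has $\nu$-small fibres exactly when $S_1\to S$ does. The descriptions above therefore show that the corresponding class is closed under the six operations. Every morphism of $\G$ belongs to such a class.
\end{proof}

\begin{theo}\label{thm:freyd}
\leavevmode
\begin{enumerate}
\item The functor $\Gamma\co\F\to\Sp$ preserves finite colimits.
\item If $X\to1$ factors through no proper subobject of $1$ in $\F$, then $X$ has a global element.
\item Let $c$ be the functor from finite spaces to $\F$ that preserves finite colimits and the terminal object. Then $c$ is fully faithful.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:cover} and initiality, the projection has a logical section $X\mapsto(TX,X)$. The functor $T$ preserves finite colimits and the terminal object. Since $T1$ and $\Gamma1$ are contractible, the Yoneda lemma shows that the natural transformation $T\to\Gamma$ has a section. So $\Gamma$ is a retract of $T$, which gives (i).

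For (ii), regard $X\to1$ as a rule without premisses. By Lemma~\ref{lem:tarski}, the hypothesis on $X$ is preserved by logical functors. Hence $(TX,X)$ does not map to the proper subobject $(\emptyset,1)$ of the terminal object. So $TX$ is non-empty, and therefore so is $\Gamma X$.

For (iii), part (i) shows that $\Map(K,L)\to\Map(cK,cL)$ is an equivalence for $K=1$ and every finite $L$. Both sides send finite colimits in $K$ to limits.
\end{proof}

\section{Non-existence of free objects}\label{sec:negative}

\subsection{Predicative $\infty$-toposes}
Let $\PrTop$ be the full subcategory of $\PiCat$ spanned by the $\Pi$-categories with enough universes. We keep the assumption of Section~\ref{sec:inaccessible}, and show that $\PrTop$ has no initial object.

Let $\kappa$ be the least inaccessible cardinal. Let $\lambda$ be the supremum of a strictly increasing $\kappa$-sequence of inaccessible cardinals. Then $\C=\Sp_{<\lambda}$ is closed in $\Sp$ under $\kappa$-small colimits and retracts. Let $\Z=\operatorname{Ind}_\kappa(\C)$ be the $\infty$-category of presheaves on $\C$ that send $\kappa$-small colimits to limits. It is an accessible localisation of $\Psh(\C)$ closed under $\kappa$-filtered colimits, and $y\co\C\to\Z$ preserves $\kappa$-small colimits~\cite[Section~5.3.5]{HTT}.

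\begin{lemma}\label{lem:ind}
The reflection $L\co\Psh(\C)\to\Z$ is left exact.
\end{lemma}

\begin{proof}
We first show that a pullback $P\times_RQ$ of $\kappa$-compact presheaves is $\kappa$-compact. The $\kappa$-compact presheaves are the retracts of $\kappa$-small colimits of representables~\cite[Proposition~5.3.4.17]{HTT}. Passing to retracts and using universality of colimits, we may assume that $P$ and $Q$ are representable and that $R=\colim_{k\in K}y(r_k)$ with $K$ $\kappa$-small. Each of the two maps into $R$ factors through some $y(r_k)$. These data form a diagram $K'\to\C$, where $K'$ is $K$ with two edges attached.

Let $D$ be the free completion of $K'$ under finite limits. It is $\kappa$-small, and the diagram extends to a left exact functor $i\co D\to\C$. Our cospan is the image under $i_!\co\Psh(D)\to\Psh(\C)$ of a cospan with $\kappa$-small values. The pullback of the latter also has $\kappa$-small values, so it is a $\kappa$-small colimit of representables. Since $i_!$ is left exact~\cite[Proposition~6.1.5.2]{HTT}, the same is true of $P\times_RQ$.

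For $\kappa$-compact $P$, restriction to points gives a natural map $P\to y(P(1))$. The induced map $LP\to y(P(1))$ is invertible. Indeed, this holds for representables, and both sides preserve $\kappa$-small colimits and retracts. So $L$ preserves the terminal object and pullbacks of $\kappa$-compact presheaves. Every cospan is a $\kappa$-filtered colimit of cospans of $\kappa$-compact presheaves~\cite[Proposition~5.3.5.15]{HTT}, and such colimits commute with pullbacks in both $\Psh(\C)$ and $\Z$.
\end{proof}

Let $\Delta\co\Sp\to\Z$ be the left adjoint of evaluation at $1$. It agrees with $y$ on $\kappa$-small spaces. Hence
\begin{equation}\label{eq:delta}
(\Delta Y)(J)\simeq\colim_{S\to Y}\Map(J,S),
\end{equation}
where the colimit is $\kappa$-filtered and $S$ ranges over $\kappa$-small spaces. In particular $(\Delta Y)(1)\simeq Y$, so $\Delta$ is fully faithful.

\begin{lemma}\label{lem:delta}
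The functor $\Delta$ preserves $\kappa$-small limits.
\end{lemma}

\begin{proof}
By~\eqref{eq:delta}, the functor $Y\mapsto(\Delta Y)(J)$ is the left Kan extension of the restriction of $\Map(J,-)$ to $\kappa$-small spaces. It is therefore the colimit of the functors $\Map(S,-)$, indexed by the opposite of the $\infty$-category of maps $J\to S$ with $S$ $\kappa$-small. Since $\kappa$ is inaccessible, $\kappa$-small spaces are closed under $\kappa$-small limits. So this colimit is $\kappa$-filtered, and it commutes with $\kappa$-small limits.
\end{proof}

Let $\X$ consist of the presheaves on $\C\times\C$ that send $\kappa$-small colimits to limits in each variable separately. By Lemma~\ref{lem:ind}, it is the intersection of two accessible left exact localisations of $\Psh(\C\times\C)$. So it is itself such a localisation~\cite[Lemma~6.3.3.4]{HTT}, and in particular a Grothendieck $\infty$-topos. By Lemma~\ref{lem:delta}, the formulas
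\[
(fB)(I,J)=\Delta(B^I)(J),\qquad (gB)(I,J)=\Delta(B^J)(I)
\]
define functors $f,g\co\C\to\X$.

\begin{prop}\label{prop:two}
The functors $f$ and $g$ preserve finite limits, $\kappa$-small colimits and dependent products. If $fV\simeq gV$, then $V$ has fewer than $\kappa$ components.
\end{prop}

\begin{proof}
The two functors are exchanged by the symmetry of $\X$, so it suffices to prove each preservation property for $f$. Regard $\X$ as a full subcategory of $\Fun(\C^{\mathrm{op}},\Z)$. Postcomposition with $\Delta$ is a fully faithful, left exact functor $\Z\to\X$, left adjoint to $X\mapsto X(-,1)$. Its composite with $y$ is $f$. Hence $f$ is fully faithful and preserves finite limits and $\kappa$-small colimits.

By this adjunction, $fI$ is the reflection of the presheaf represented by $(I,1)$. Likewise, $gJ$ is the reflection of the presheaf represented by $(1,J)$. The reflection preserves products, so
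\begin{equation}\label{eq:rep}
\Map(fI\times gJ,X)\simeq X(I,J)\qquad\text{for }X\in\X.
\end{equation}

We claim that $\X_{/fB}$ is generated under colimits by the objects
\begin{equation}\label{eq:gen}
fI\times gJ\xrightarrow{\ \pr_1\ }fI\xrightarrow{\ fb\ }fB,\qquad b\co I\to B.
\end{equation}
By~\eqref{eq:rep}, it is generated by arbitrary maps $u\co fI\times gJ\to fB$. By~\eqref{eq:delta}, each such $u$ factors through $fI\times gS$ for some map $J\to S$ with $S$ $\kappa$-small. The space $J$ is the colimit over $s\in S$ of the fibres $J_s$, so $fI\times gJ$ is the colimit of the objects $fI\times gJ_s$. The restriction of $u$ to each of these factors through $fI\times g1\simeq fI$. Since $f$ is fully faithful, this proves the claim.

For $W\to B$ in $\C$, formula~\eqref{eq:rep} and the left exactness of $\Delta$ give
\begin{equation}\label{eq:maps}
\Map_{/fB}(fI\times gJ,fW)\simeq\Delta\bigl(\Map_{/B}(I,W)\bigr)(J),
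\end{equation}
naturally in $J$, where the source is the object~\eqref{eq:gen}.

Now let $\Pi\to B$ be the dependent product of $Z\to A$ along $A\to B$. We must show that the comparison
\[
\Map_{/fB}(T,f\Pi)\longrightarrow\Map_{/fA}(T\times_{fB}fA,fZ)
\]
is an equivalence for every $T\in\X_{/fB}$. Both sides send colimits in $T$ to limits, so we may take $T$ of the form~\eqref{eq:gen}. Then $T\times_{fB}fA\simeq f(I\times_BA)\times gJ$. Fix $b$ and let $J$ vary. By~\eqref{eq:maps}, the comparison becomes a morphism
\[
\Delta\bigl(\Map_{/B}(I,\Pi)\bigr)\longrightarrow\Delta\bigl(\Map_{/A}(I\times_BA,Z)\bigr)
\]
in $\Z$. As $\Delta$ is fully faithful, this morphism is invertible if it is invertible at $J=1$. There it is the equivalence defining $\Pi$, because $f$ is fully faithful. So $f$ preserves dependent products.

Finally, suppose that $fV\simeq gV$. Setting $J=1$ gives $yV\simeq\Delta V$. By~\eqref{eq:delta}, this equivalence factors through $yS$ for some $\kappa$-small space $S$. So $V$ is a retract of $S$.
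\end{proof}

\begin{theo}\label{thm:noinitial}
The $\infty$-category $\PrTop$ has no initial object. Neither does its homotopy category.
\end{theo}

\begin{proof}
By Section~\ref{sec:inaccessible}, there is an elementary $\infty$-topos $\D\subseteq\X$ containing the images of $f$ and $g$. By Proposition~\ref{prop:two}, $f,g\co\C\to\D$ are morphisms of $\PrTop$.

Suppose that $\E$ is initial in the homotopy category. Then there is a $\Pi$-functor $h\co\E\to\C$, and $fh\simeq gh$. Choose a universe in $\E$. By Lemma~\ref{lem:generic}(iii), its image under $h$ is a universe in $\C$, and the base $V$ of that universe satisfies $fV\simeq gV$. So $V$ has fewer than $\kappa$ components, contradicting Example~\ref{ex:spaces}.
\end{proof}

\begin{cor}\label{cor:notheory}
The $\infty$-category $\PrTop$ is not a localisation of any category with an initial object. In particular, it is not a localisation of the category of models of any essentially algebraic theory.
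\end{cor}

\begin{proof}
Localisation functors are both final and initial~\cite[Proposition~7.1.10]{Cis19}, so they preserve initial objects.
\end{proof}

\begin{rmk}
The categories of contextual categories in~\cite{KL18} are categories of models of essentially algebraic theories. So no choice of type-theoretic rules gives an internal language theorem of that form for $\PrTop$. This is compatible with~\cite{IL26}, where the universes belong to the structure on both sides.
\end{rmk}

\subsection{Enough univalent morphisms}
Following~\cite{AP25}, we now drop colimits and closure conditions as well. Let $\mathsf{LCC}$ be the $\infty$-category of essentially small locally cartesian closed $\infty$-categories, and functors preserving finite limits and dependent products. An object has \emph{enough univalent morphisms} if every morphism in it is a pullback of a univalent one.

\begin{theo}\label{thm:nofree}
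Let $\K$ be a full subcategory of $\mathsf{LCC}$ that contains the elementary $\infty$-toposes and whose objects have enough univalent morphisms. Then $\K$ has no free object on one generator; that is, the functor $\E\mapsto\E^\simeq$ is not corepresentable on $\K$.
\end{theo}

\begin{proof}
Let $K$ be obtained by adjoining an initial object $v$ to the $\infty$-groupoid $S^1$. Let $r_1,r_2\co\Sp\to\Fun(K,\Sp)$ be the right adjoints of
\[
\ell_1T=\colim_KT,\qquad \ell_2T=\colim_{S^1}T|_{S^1}.
\]
Thus $r_1B$ is constant. The diagram $r_2B$ is constant on $S^1$, has value $B^{S^1}$ at $v$, and has evaluations as its transition maps. Universality of colimits gives $\ell_i(T\times_{r_iB}r_iA)\simeq\ell_iT\times_BA$. By adjointness, each $r_i$ therefore preserves dependent products, as well as limits. By Section~\ref{sec:inaccessible}, the two functors restrict to morphisms $\C\to\D$ in $\K$ for a suitable $\D\subseteq\Fun(K,\Sp)$. They agree on the two-element set, since $S^1$ is connected.

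Suppose that $\E$ is free on an object $X$, and let $h\co\E\to\C$ send $X$ to the two-element set. Then $r_1h\simeq r_2h$. Choose a univalent morphism $p$ such that $X\to1$ is $p$-small, and let $V$ be the base of $hp$. Since $r_2V\simeq r_1V$, evaluation $V^{S^1}\to V$ is an equivalence. So all loop spaces of $V$ are contractible. But $hp$ is univalent and classifies the two-element set, so one loop space of $V$ is $\mathbb Z/2$, a contradiction.
\end{proof}

\section{Directions for future work}\label{sec:future}

\subsubsection*{W-types}
Theorems~\ref{thm:main} and~\ref{thm:noinitial} leave an intermediate case undecided: $\Pi$-categories with enough universes and W-types, with functors preserving W-types. A W-type gives an object of derivations for a system of rules. However, the evident proof that its image is closed uses choice, so our construction of least universes does not apply.

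\subsubsection*{Projectivity}
The natural numbers object of the free topos is projective; see~\cite{FLS26} for Makkai's proof. Theorem~\ref{thm:freyd} gives projectivity only for the terminal object of $\F$. We do not know whether Makkai's theorem extends to $\F$.

\begin{thebibliography}{Mar26}

\bibitem[AP25]{AP25} D.~Apol and M.~Petrowitsch, \emph{Elementary $\infty$-toposes from type theory}, arXiv:2512.18891, 2025.

\bibitem[Bou21]{Bou21} J.~Bourke, \emph{Accessible aspects of 2-category theory}, J. Pure Appl. Algebra 225 (2021), 106519.

\bibitem[Bur81]{Bur81} A.~Burroni, \emph{Alg\`ebres graphiques}, Cahiers Topologie G\'eom. Diff\'erentielle 22 (1981), 249--265.

\bibitem[Cis19]{Cis19} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DK83]{DK83} E.~J.~Dubuc and G.~M.~Kelly, \emph{A presentation of topoi as algebraic relative to categories or graphs}, J. Algebra 81 (1983), 420--433.

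\bibitem[FLS26]{FLS26} H.~Forssell, P.~LeF.~Lumsdaine and A.~W.~Swan, \emph{Makkai's lost proof of projectivity of $N$ in the free topos}, arXiv:2604.01139, 2026.

\bibitem[GK17]{GK17} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. 29 (2017), 617--652.

\bibitem[GT26]{GT26} N.~Gambino and G.~Tendas, \emph{Isoregular theories, accessible 2-categories, and free constructions}, arXiv:2606.26717, 2026.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[IL26]{IL26} \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, preprint, arXiv:2612.10708, 2026.

\bibitem[KL18]{KL18} K.~Kapulkin and P.~LeF.~Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. 337 (2018), 1--38.

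\bibitem[LM21]{LM21} G.~Lo~Monaco, \emph{Dependent products and 1-inaccessible universes}, Theory Appl. Categ. 37 (2021).

\bibitem[LS86]{LS86} J.~Lambek and P.~J.~Scott, \emph{Introduction to higher order categorical logic}, Cambridge University Press, 1986.

\bibitem[Mar26]{Mar26} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, arXiv:2612.00624, 2026.

\bibitem[NU22]{NU22} H.~K.~Nguyen and T.~Uemura, \emph{$\infty$-type theories}, arXiv:2205.00798, 2022.

\bibitem[Pal98]{Pal98} E.~Palmgren, \emph{On universes in type theory}, in: Twenty-five years of constructive type theory, Oxford University Press, 1998, 191--204.

\bibitem[Ras22]{Ras22} N.~Rasekh, \emph{A theory of elementary higher toposes}, arXiv:1805.03805, version of January 2022.

\bibitem[Shu15]{Shu15} M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. 25 (2015), 1203--1277.

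\bibitem[Shu17]{Shu17} M.~Shulman, \emph{Elementary $(\infty,1)$-topoi}, The $n$-Category Caf\'e, 4 April 2017.

\end{thebibliography}

\end{document}
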